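\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\del}{\partial}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Convex capillary hypersurfaces in a ball]{A geometric inequality for convex capillary hypersurfaces in the unit ball with arbitrary contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use symmetrization on the Gauss image to prove the sharp Alexandrov--Fenchel inequality between the two highest quermassintegrals of a convex capillary hypersurface in the unit ball, in every dimension $n\geq 2$ and for every contact angle in $(0,\pi)$. For surfaces this gives the Minkowski inequality, and with it all quermassintegral inequalities, at obtuse angles.
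\end{abstract}

\maketitle

\section{Introduction}

In \cite{LS2} Lambert and Scheuer deduced a Willmore type inequality for convex free boundary hypersurfaces in the unit ball from the flow of \cite{LS1}. Here we replace the right angle by an arbitrary angle $\theta\in(0,\pi)$. Thus we consider a smoothly embedded closed $n$-disk $M$ in the closed unit ball $\bar\B\subset\R^{n+1}$, with position vector $X$ and unit normal $N$, such that
\begin{subequations}\label{Cap}
\begin{align}
M\cap\Sp^n&=\del M,\\
\ip{N}{X}&=-\cos\theta\quad\text{on }\del M.
\end{align}
\end{subequations}
Let $\hat M\subset\bar\B$ be the compact region bounded by $M$ out of which $N$ points, and let $\Omega=\hat M\cap\Sp^n$. We call $M$ a \emph{convex $\theta$-capillary disk} if \eqref{Cap} holds and $\hat M$ is convex. The model examples are the spherical caps
\begin{equation}
C_r=\{x\in\bar\B\colon |x-z|=r\},\qquad |z|^2=r^2+2r\cos\theta+1,\qquad 0<r<\infty,
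\end{equation}
and the flat disk $C_\infty$.

The quermassintegrals $W_0,\dots,W_n$ of such hypersurfaces were introduced by Scheuer, Wang and Xia \cite{SWX} for $\theta=\pi/2$ and by Weng and Xia \cite{WX} for other angles. One expects the caps to minimize each of them when a lower one is prescribed. So far this has been approached with curvature flows, under the assumption $\theta\leq\pi/2$. In this paper we prove the inequality of highest order without a flow and without a restriction on the angle.

\begin{thm}\label{main}
Let $n\geq 2$, $\theta\in(0,\pi)$ and $r\in(0,\infty]$. Let $M\subset\bar\B$ be a convex $\theta$-capillary disk with $W_{n-1}(M)\geq W_{n-1}(C_r)$. Then there holds
\begin{equation}\label{main1}
W_n(M)\geq W_n(C_r).
\end{equation}
If $r<\infty$, then equality holds in \eqref{main1} if and only if $M$ is a rotation of $C_r$.
\end{thm}

For $n=2$ the quermassintegrals are $W_0=|\hat M|$ and
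\begin{equation}
3W_1=|M|-\cos\theta\,|\Omega|,\qquad
6W_2=\int_MH-\sin\theta\cos\theta\,|\del M|+(1+\cos^2\theta)|\Omega|,
\end{equation}
where $H$ is the sum of the principal curvatures. In this case Theorem \ref{main} is the Minkowski inequality, and it completes the family of inequalities for surfaces.

\begin{cor}\label{surfaces}
Let $n=2$, $\theta\in(0,\pi)$, $r\in(0,\infty]$ and $0\leq k<l\leq 2$. Every convex $\theta$-capillary disk $M$ with $W_k(M)\geq W_k(C_r)$ satisfies $W_l(M)\geq W_l(C_r)$.
\end{cor}

Here and below $|\cdot|$ is the measure of the appropriate dimension. We write $\kappa_i$ for the principal curvatures of $M$, $\sigma_k$ for the elementary symmetric polynomials, $H_k=\binom nk^{-1}\sigma_k(\kappa)$ and $K=H_n$. The principal curvatures of $\del M$ in $\Sp^n$, with respect to the outward normal $\nu$ of $\Omega$, are denoted by $\hat\kappa_1,\dots,\hat\kappa_{n-1}$. By a \emph{boundary term} we mean a linear combination of $|\Omega|$ and the integrals $\int_{\del M}\sigma_j(\hat\kappa)$, $0\leq j\leq n-1$, whose coefficients do not depend on $M$. Besides $W_0=|\hat M|$, we only use two facts from \cite{WX}. First,
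\begin{equation}\label{W1}
W_k(M)=\frac1{n+1}\int_MH_{k-1}+\text{a boundary term},\qquad 1\leq k\leq n.
\end{equation}
Second, along a family of $\theta$-capillary hypersurfaces with normal speed $f$,
\begin{equation}\label{W2}
\frac{d}{dt}W_k(M_t)=\frac{n+1-k}{n+1}\int_{M_t}H_kf,\qquad 0\leq k\leq n.
\end{equation}
Strict convexity is not assumed. If all $\kappa_i$ are positive, then $\hat M$ is connected and locally convex, hence convex by the Tietze--Nakajima theorem.

The comparison of $W_n$ with all lower quermassintegrals is due to \cite{SWX} for $\theta=\pi/2$ and to \cite{WX} for $\theta\leq\pi/2$; see also \cite{PY} for inverse curvature flows and \cite{GW} for horoballs. Pan and Scheuer \cite{PS} compare all pairs under a stronger notion of convexity. These arguments rely on the convexity of $\del M$ in the sphere, which may fail for $\theta>\pi/2$, compare \eqref{Joach} below. In the half-space, Mei, Wang, Weng and Xia \cite{MWWX} reached all angles by working with support functions on the Gauss image, which there is a fixed geodesic ball. We borrow this point of view. In the unit ball the Gauss image depends on $M$, and we show that the inequality becomes a free boundary problem on $\Sp^n$ for a functional of Alt--Caffarelli type \cite{AC}. We solve it by combining the classical proof of Minkowski's inequality through the Poincar\'e inequality with symmetrization as in the Saint-Venant problem \cite{PolyaSzego}. To our knowledge, Theorem \ref{main} is new for $\theta>\pi/2$, already for $n=2$.

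The result falls short of the full expected picture in two respects. For $n\geq3$ we treat only the pair $(W_{n-1},W_n)$. Moreover we do not remove the convexity assumption, as was recently done for closed surfaces in $\R^3$ in \cite{FM,LL,LW}.

\section{The quermassintegrals in terms of the Gauss map}

Throughout we abbreviate
\begin{equation}
c=-\cos\theta,\qquad s=\sin\theta>0,\qquad p=\ip XN,
\end{equation}
and we denote the tangential part of $X$ by $X^\top$. For a convex $\theta$-capillary disk we define
\begin{equation}\label{mE}
m(M)=\int_M(c-p)K,\qquad
E(M)=\int_M\left(|X^\top|^2-n(c-p)^2+s^2\right)K.
\end{equation}
The goal of this section is to express $W_n$ and $W_{n-1}$ through $m$ and $E$. We first transfer these two quantities to the sphere. For Lipschitz functions on $\Sp^n$ let
\begin{equation}
Q(u)=\int_{\Sp^n}\left(|\nabla u|^2-nu^2\right).
\end{equation}

\begin{lemma}\label{Gauss}
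Let $M$ be a convex $\theta$-capillary disk, $h$ the support function of $\hat M$ and $U=N(M)\subset\Sp^n$. Set $u=c-h$ on $U$ and $u=0$ elsewhere. Then $u$ is Lipschitz and
\begin{equation}\label{mEu}
m(M)=\int_{\Sp^n}u,\qquad E(M)=Q(u)+s^2|U|.
\end{equation}
\end{lemma}

\begin{proof}
By convexity $h(N(x))=p(x)$ for $x\in M$. The set $U$ is compact and $h$ is Lipschitz, so for the first claim it suffices to show $h=c$ on $\del U$. Let $\omega\in\del U$, say $\omega=N(x)$, and let $F\ni x$ be the face of $\hat M$ with outward normal $\omega$. If $F$ were disjoint from $\Omega$, the same would be true for the faces of all nearby directions, and $\omega$ would be an interior point of $U$. So there is a point $y\in F\cap\Omega$. If $x\in\del M$, then $h(\omega)=p(x)=c$. Otherwise the segment $[x,y)$ lies in $\del\hat M$ and in the open ball, hence in $M$, and $N=\omega$ along it. Therefore $y\in\del M$ and $N(y)=\omega$, which again gives $h(\omega)=c$.

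At almost every $\omega\in\Sp^n$ the function $h$ is differentiable. At such a direction the face is a single point $x$, and $\nabla h(\omega)=x-h(\omega)\omega$, compare \cite[Sec.~1.7]{Schneider}. If $\omega\in U$, this vector is $X^\top(x)$. Since $K\geq0$ is the Jacobian of $N$, the area formula yields \eqref{mEu}.
\end{proof}

Next we compute these quantities for the caps. Let $t$ be the distance from a fixed point of $\Sp^n$ and $B_\alpha=\{t<\alpha\}$. For $0<\alpha\leq\pi$ put
\begin{equation}
w_\alpha=(\cos t-\cos\alpha)^+,\qquad V(\alpha)=|B_\alpha|,\qquad
I(\alpha)=\int_{\Sp^n}w_\alpha,\qquad \tau(\alpha)=\frac{n\cos\alpha}{I(\alpha)}.
\end{equation}
In $B_\alpha$ there holds $-\Delta w_\alpha-nw_\alpha=n\cos\alpha$, and hence
\begin{equation}\label{Qw}
Q(w_\alpha)=n\cos\alpha\,I(\alpha)=\tau(\alpha)I(\alpha)^2.
\end{equation}
From $I'=V\sin\alpha$ and $I+V\cos\alpha=\int_{B_\alpha}\cos t=\frac1nV'\sin\alpha$ we get
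\begin{equation}\label{tau'}
\tau'=-\frac{\sin^2\alpha}{I^2}\,V'.
\end{equation}
In particular $\tau$ is strictly decreasing. Finally let
\begin{equation}
\mu(\alpha)=\frac{s\,I(\alpha)}{\sin\alpha},\qquad 0<\alpha<\pi.
\end{equation}
Then $\mu(\alpha)\to0$ as $\alpha\to0$, and $\mu$ is strictly increasing, because
\begin{equation}
\mu'=\frac{s}{\sin^2\alpha}\int_{B_\alpha}(1-\cos\alpha\cos t)>0.
\end{equation}

\begin{lemma}[Spherical caps]\label{Caps}
The relation $r=c+s\cot\alpha$ is a decreasing bijection between $r\in(0,\infty)$ and $\alpha\in(0,\theta)$, and
\begin{equation}\label{mEcap}
m(C_r)=\mu(\alpha),\qquad E(C_r)=\tau(\alpha)\mu(\alpha)^2+s^2V(\alpha).
\end{equation}
Furthermore, with a dot denoting $d/dr$,
\begin{equation}\label{dots}
\dot m<0,\qquad \dot E=2n(r-c)\dot m,\qquad \dot W_k=-\frac{n+1-k}{n+1}\,r^{n-k}\,\dot m
\end{equation}
along the caps. In particular every $W_k(C_r)$ is strictly increasing in $r$.
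\end{lemma}

\begin{proof}
The first claim follows from $c+s\cot\theta=0$. We have $|z|^2=(r-c)^2+s^2$, and so
\begin{equation}
|z|\cos\alpha=r-c,\qquad |z|\sin\alpha=s.
\end{equation}
Measure $t$ from $-z/|z|$. The point $z+r\omega$ lies in $\bar\B$ if and only if $t(\omega)\leq\alpha$. At this point $N=\omega$ and $p=r-|z|\cos t$. Hence the function of Lemma \ref{Gauss} is
\begin{equation}\label{ur}
u_r=\frac{s}{\sin\alpha}\,w_\alpha,
\end{equation}
and \eqref{mEcap} follows from \eqref{Qw}. As $\mu'>0$, we have $\dot m<0$. By \eqref{tau'} there holds $\tau'\mu^2=-s^2V'$, so
\begin{equation}
\dot E=2\tau\mu\,\dot m=2ns\cot\alpha\,\dot m=2n(r-c)\dot m.
\end{equation}
Keep the direction of $z$ fixed. The normal speed of the family $(C_r)$ is the derivative of $p$ at fixed $N$, that is $f=-\dot u_r$. Since $u_r$ vanishes on $\del B_\alpha$, we obtain $\int_{C_r}Kf=-\dot m$. Now use \eqref{W2} and $H_k=r^{n-k}K$.
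\end{proof}

To pass from the caps to general hypersurfaces we need the following observation.

\begin{lemma}\label{Boundary}
A boundary term which is constant on the caps $C_r$, $0<r<\infty$, is constant on the set of all convex $\theta$-capillary disks.
\end{lemma}

\begin{proof}
For $C_r$ the set $\Omega$ is a geodesic ball of radius $\beta=\theta-\alpha$, which runs through $(0,\theta)$. The integrals $\int_{\del M}\sigma_j(\hat\kappa)$ are then positive multiples of the functions $\cos^j\beta\,\sin^{n-1-j}\beta$, which form a basis of an $n$-dimensional space $P$ of trigonometric polynomials. The derivative of $|\Omega|$ is a positive multiple of $\sin^{n-1}\beta$. So differentiation in $\beta$ maps the $(n+1)$-dimensional space of coefficient vectors of boundary terms linearly into $P$.

This map is onto. Indeed, for even $n$ the operator $d/d\beta$ is an automorphism of $P$. For odd $n$ its image consists of the elements of $P$ with mean zero over a period, while $\sin^{n-1}\beta$ has positive mean. Therefore the kernel is one-dimensional. By the Chern--Gauss--Bonnet formula the Euler characteristic $\chi(\Omega)$ is a nonzero boundary term, so it spans the kernel. Finally, the topological sphere $\del\hat M$ is the union of $\Omega$ and the disk $M$, which meet in an $(n-1)$-sphere. Hence $\chi(\Omega)=1$.
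\end{proof}

\begin{lemma}[Representation formula]\label{Rep}
For every convex $\theta$-capillary disk $M$ there holds
\begin{align}
(n+1)\left(W_n(M)-W_n(C_\infty)\right)&=-m(M),\label{Rep1}\\
(n+1)\left(W_{n-1}(M)-W_{n-1}(C_\infty)\right)&=-2c\,m(M)-\tfrac1nE(M).\label{Rep2}
\end{align}
\end{lemma}

\begin{proof}
We write $\equiv$ for equality up to a boundary term and an additive constant. Let $\eta$ be the outward conormal of $M$. On $\del M$ we have
\begin{equation}
N=cX+s\nu,\qquad X^\top=s\eta,\qquad p=c.
\end{equation}
Differentiating the first identity along $\del M$ shows that $T\del M$ is invariant under the Weingarten map $A$. So $\eta$ is a principal direction, and the other principal curvatures are
\begin{equation}\label{Joach}
\kappa_i=c+s\hat\kappa_i,\qquad 1\leq i\leq n-1.
\end{equation}

The normal cone of $\hat M$ at a point of $\del M$ is spanned by the vectors $\cos\phi\,X+\sin\phi\,\nu$ with $0\leq\phi\leq\pi-\theta$. Almost every direction is the normal at exactly one point of $\del\hat M$, and thus
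\begin{equation}
|\Sp^n|=\int_MK+|\Omega|+\int_{\del M}\int_0^{\pi-\theta}\prod_{i=1}^{n-1}\left(\cos\phi+\hat\kappa_i\sin\phi\right)d\phi.
\end{equation}
Here each factor is nonnegative, since it is so for $\phi=0$ and, by \eqref{Joach}, for $\phi=\pi-\theta$. In particular
\begin{equation}\label{K0}
\int_MK\equiv0.
\end{equation}

Let $T_j$ be the Newton tensors of $M$. They are divergence free and $T_{n-1}A=K\,\mathrm{id}$. Using $\nabla X^\top=\mathrm{id}-pA$ and $\nabla p=AX^\top$ we find
\begin{align}
\dv\left(T_{k-1}X^\top\right)&=k\tbinom nk\left(H_{k-1}-pH_k\right),\\
\dv\left(p\,T_{n-1}X^\top\right)&=n\,pH_{n-1}-n\,p^2K+|X^\top|^2K.
\end{align}
On $\del M$ there holds $\ip{T_{k-1}X^\top}{\eta}=s\,\sigma_{k-1}(\kappa_1,\dots,\kappa_{n-1})$. By \eqref{Joach} the integrals of these divergences are therefore boundary terms. Together with \eqref{W1} and \eqref{K0} we obtain
\begin{equation}
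(n+1)W_n\equiv\int_MH_{n-1}\equiv\int_MpK\equiv-m
\end{equation}
and
\begin{equation}
(n+1)W_{n-1}\equiv\int_MH_{n-2}\equiv\int_MpH_{n-1}\equiv\int_M\left(p^2-\tfrac1n|X^\top|^2\right)K\equiv-2cm-\tfrac1nE.
\end{equation}
By \eqref{dots} the two functionals
\begin{equation}
(n+1)W_n+m,\qquad (n+1)W_{n-1}+2cm+\tfrac1nE
\end{equation}
are constant on the caps. Due to Lemma \ref{Boundary} they do not depend on $M$ at all. We evaluate them at $C_\infty$, where $m=E=0$.
\end{proof}

\section{Symmetrization on the Gauss image}

Obtuse angles bring two difficulties. The Gauss image $U$ can be larger than a hemisphere, in which case $Q$ is indefinite on the functions supported in $U$. Also the function $u$ of Lemma \ref{Gauss} need not have a sign. We therefore prove an inequality of Saint-Venant type which allows for both.

We use two known results. By the Poincar\'e inequality, $Q(v)\geq0$ whenever $\int_{\Sp^n}v=0$, with equality only for the restrictions of linear functions. By the P\'olya--Szeg\H{o} inequality, the symmetric decreasing rearrangement $v^*$ of a nonnegative Lipschitz function $v$ on $\Sp^n$ is Lipschitz and satisfies $\int|\nabla v^*|^2\leq\int|\nabla v|^2$. If equality holds and $\nabla v^*\neq0$ almost everywhere in $\{\min v^*<v^*<\max v^*\}$, then $v$ is a rotation of $v^*$, see \cite{BZ}.

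\begin{lemma}\label{SV}
Let $0<\alpha\leq\pi$ and let $u$ be a Lipschitz function on $\Sp^n$ with
\begin{equation}
m:=\int_{\Sp^n}u>0,\qquad |\{u\neq0\}|\leq V(\alpha).
\end{equation}
Then there holds
\begin{equation}\label{SV1}
Q(u)\geq\tau(\alpha)\,m^2.
\end{equation}
If $\alpha<\pi$ and equality holds, then $u$ is a rotation of a multiple of $w_\alpha$.
\end{lemma}

\begin{proof}
First suppose $u\geq0$. Then $u^*$ vanishes outside $B_\alpha$, and we write
\begin{equation}
u^*=\lambda w_\alpha+v,\qquad \lambda=\frac m{I(\alpha)}.
\end{equation}
The function $v$ has mean zero and vanishes outside $B_\alpha$. Hence
\begin{equation}
\int_{\Sp^n}\left(\ip{\nabla w_\alpha}{\nabla v}-nw_\alpha v\right)=n\cos\alpha\int_{\Sp^n}v=0,
\end{equation}
and with \eqref{Qw} we get
\begin{equation}
Q(u)\geq Q(u^*)=\tau(\alpha)m^2+Q(v)\geq\tau(\alpha)m^2.
\end{equation}
If equality holds and $\alpha<\pi$, then $v$ is a linear function which vanishes on an open set. So $u^*=\lambda w_\alpha$, and $u$ is a rotation of this function.

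Now suppose that $u$ changes sign. Define $\alpha_\pm\in(0,\pi)$ by $V(\alpha_\pm)=|\{\pm u>0\}|$ and let $m_\pm$ be the integral of $u$ over $\{\pm u>0\}$. Then
\begin{equation}
V(\alpha_+)+V(\alpha_-)\leq V(\alpha),\qquad m=m_++m_-<m_+.
\end{equation}
The first case, applied to the positive and the negative part of $u$, gives
\begin{equation}\label{twophase}
Q(u)\geq\tau(\alpha_+)m_+^2+\tau(\alpha_-)m_-^2.
\end{equation}
If both $\alpha_\pm$ are at most $\pi/2$, then $\tau(\alpha_\pm)\geq0$ and
\begin{equation}
Q(u)\geq\tau(\alpha_+)m^2>\tau(\alpha)m^2.
\end{equation}

Otherwise we relabel the two signs by $1$ and $2$ in such a way that $\alpha_1>\pi/2>\alpha_2$. Put $v_i=V(\alpha_i)$, $v_0=V(\alpha)$ and $S=|\Sp^n|$. We regard $T=1/\tau$ as a function of the volume $v\in(0,S]\setminus\{S/2\}$. It is positive for $v<S/2$, negative for $v>S/2$, and tends to zero as $v\to0$. By \eqref{tau'},
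\begin{equation}
T'(V(\beta))=\frac{\tan^2\beta}{n^2}.
\end{equation}
So $T'$ is nonnegative, $T'(S-v)=T'(v)$, and $T'$ is strictly increasing on $(0,S/2)$. Since $v_0-v_2\geq v_1>S/2$, it follows that
\begin{equation}\label{superadd}
T(v_0)-T(v_1)\geq\int_{v_0-v_2}^{v_0}T'=\int_0^{v_2}T'(S-v_0+x)\,dx\geq\int_0^{v_2}T'=T(v_2).
\end{equation}
The last inequality is strict if $\alpha<\pi$. Writing $T_i=T(v_i)$, we thus have $T_1<0<T_2$ and $T_1+T_2\leq T_0<0$. Hence
\begin{equation}
\frac{m_1^2}{T_1}+\frac{m_2^2}{T_2}
=\frac{m^2}{T_1+T_2}+\frac{(T_2m_1-T_1m_2)^2}{T_1T_2(T_1+T_2)}
\geq\frac{m^2}{T_1+T_2}\geq\frac{m^2}{T_0}.
\end{equation}
Together with \eqref{twophase} this proves \eqref{SV1}, with strict inequality if $\alpha<\pi$.
\end{proof}

It remains to optimize the size of the Gauss image. The optimality condition turns out to be precisely the contact angle condition.

\begin{lemma}[Energy estimate]\label{Energy}
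Let $M$ be a convex $\theta$-capillary disk with $m(M)>0$. Then there is a unique $\rho\in(0,\infty)$ with $m(C_\rho)=m(M)$, and
\begin{equation}
E(M)\geq E(C_\rho).
\end{equation}
Equality holds only if $M$ is a rotation of $C_\rho$.
\end{lemma}

\begin{proof}
Let $h$, $U$ and $u$ be as in Lemma \ref{Gauss} and write $m=m(M)$. Pick $y\in\Omega$. Since $\hat M$ has interior points, $h(\omega)>\ip y\omega$ on a set of positive measure in $\{\ip y\omega<c\}$. Indeed, let $x$ be an interior point with $\ip{x-y}{\omega}>0$ for some $\omega$ in this set; any interior point will do for $\omega=-y$, and the inequality persists for nearby directions. As $h(\omega)\geq\ip y\omega$ everywhere, we obtain
\begin{equation}
m\leq\int_{\Sp^n}(c-h)^+<\int_{\Sp^n}\left(c-\ip y\omega\right)^+=I(\theta)=\mu(\theta).
\end{equation}
So there is exactly one $\alpha\in(0,\theta)$ with $\mu(\alpha)=m$. By Lemma \ref{Caps} it corresponds to the desired radius $\rho$.

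Define $\beta\in(0,\pi]$ by $V(\beta)=|U|$. Lemma \ref{Gauss} and Lemma \ref{SV} give
\begin{equation}
E(M)\geq\varphi(\beta):=\tau(\beta)m^2+s^2V(\beta).
\end{equation}
Due to \eqref{tau'}, on $(0,\pi)$ there holds
\begin{equation}
\varphi'=s^2V'\left(1-\frac{m^2}{\mu^2}\right).
\end{equation}
Since $\mu$ is strictly increasing, $\alpha$ is the unique minimum point of $\varphi$ in $(0,\pi]$. By \eqref{mEcap} the minimal value is $E(C_\rho)$.

In the case of equality we have $\beta=\alpha<\pi$ and equality in \eqref{SV1}. After a rotation $u$ is then a multiple of $w_\alpha$ with integral $\mu(\alpha)$, so $u=u_\rho$ by \eqref{ur}. This means that $B_\alpha\subset U$ and that $h(\omega)=\rho+\ip z\omega$ on $B_\alpha$, where $z$ is the center of $C_\rho$. The support point in a direction $\omega\in B_\alpha$ is therefore $z+\rho\omega$, and hence $C_\rho\subset M$. The interior of $C_\rho$ is open and closed in the connected interior of $M$, so $M=C_\rho$.
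\end{proof}

\section{Proof of Theorem \ref{main}}

By Lemma \ref{Caps} and Lemma \ref{Rep} the functions $r\mapsto W_n(C_r)$ and $r\mapsto W_{n-1}(C_r)$ are strictly increasing and continuous on $(0,\infty]$, since $m(C_r)$ and $E(C_r)$ tend to zero as $r\to\infty$.

If $m(M)\leq0$, then \eqref{Rep1} gives
\begin{equation}
W_n(M)\geq W_n(C_\infty)\geq W_n(C_r),
\end{equation}
and the second inequality is strict for $r<\infty$. So we may suppose $m(M)>0$. Let $\rho$ be the radius from Lemma \ref{Energy}. Then $m(M)=m(C_\rho)$ and $E(M)\geq E(C_\rho)$, and Lemma \ref{Rep} yields
\begin{equation}
W_n(M)=W_n(C_\rho),\qquad W_{n-1}(C_r)\leq W_{n-1}(M)\leq W_{n-1}(C_\rho).
\end{equation}
It follows that $r\leq\rho$, which proves \eqref{main1}. If equality holds, then $r=\rho$ and $W_{n-1}(M)=W_{n-1}(C_\rho)$. Hence $E(M)=E(C_\rho)$, and $M$ is a rotation of $C_r$ by Lemma \ref{Energy}. The converse is clear. \qed

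\begin{proof}[Proof of Corollary \ref{surfaces}]
The pair $(k,l)=(1,2)$ is Theorem \ref{main}, and the pair $(0,2)$ follows from the other two. For the pair $(0,1)$ we use the classical capillary isoperimetric inequality in the ball: among the subsets of $\bar\B$ with given volume, the energy $|M|-\cos\theta\,|\Omega|$ is minimized by a region bounded by a totally umbilic $\theta$-capillary disk, see \cite{BS} and \cite{WangXia}. The tangent plane of $M$ at a boundary point supports $\hat M$ and cuts out a rotation of $C_\infty$. Therefore $W_0(M)\leq W_0(C_\infty)$, and so $W_0(M)=W_0(C_\rho)$ for some $\rho\in[r,\infty]$. Hence
\begin{equation}
W_1(M)\geq W_1(C_\rho)\geq W_1(C_r).\qedhere
\end{equation}
\end{proof}

\end{document}
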